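\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title[Quasi-$F$-rationality via lifting relations]
{Quasi-$F$-rationality via lifting relations to Witt rings}
\author{Claude}
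\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yoshikawa's characterization of quasi-$F$-rationality by tight closure on Witt rings.
Cohen-Macaulayness, which is the hard part, is obtained by lifting a single relation among parameters to the Witt ring, one coordinate at a time.
The proof needs no big Cohen-Macaulay algebras, no test elements and no induction on the number of parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Tight closure, due to Hochster and Huneke \cite{HH90}, describes singularities in characteristic $p>0$ in terms of ideals.
A basic instance is $F$-rationality: the parameter ideals of an $F$-finite Noetherian local domain are tightly closed exactly when the ring is Cohen-Macaulay and zero is tightly closed in its top local cohomology.

Yobuko's quasi-$F$-splitting \cite{Yob19} led to a parallel theory in which Frobenius acts on the rings $W_h(R)$ of Witt vectors of length $h$.
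Quasi-$F$-rationality was defined in \cite{KTTWYY} through local cohomology, and Yoshikawa \cite{Yos} found the matching condition on ideals.
Here are the two notions.
Let $(R,\m)$ be an $F$-finite Noetherian local domain of characteristic $p$ and dimension $d$, and let $h\geq 1$.

\begin{definition}[\cite{KTTWYY}; see \cite{Yos}, Definition~1.1]
Let $\wt{0^*_h}$ consist of those $\eta\in H^d_\m(W_h(R))$ for which some $0\neq c\in R$ satisfies $[c]F^e(\eta)=0$ for all $e\geq 0$.
The ring $R$ is \emph{$h$-quasi-$F$-rational} if it is Cohen-Macaulay and the restriction map $\rho\colon H^d_\m(W_h(R))\to H^d_\m(R)$ kills $\wt{0^*_h}$.
\end{definition}

\begin{definition}[\cite{Yos}]\label{def:qtc}
For an ideal $J\subseteq W_h(R)$, write $JR$ for its image in $R$ and $J^{[p^e]}$ for the ideal generated by $F^e(J)$.
Its \emph{tight closure} $J^*$ consists of those $\alpha\in W_h(R)$ for which some non-zero divisor $c\in R$ satisfies $[c]F^e(\alpha)\in J^{[p^e]}$ for all $e\geq 0$.
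A system of parameters $x_1,\ldots,x_d$ is \emph{$h$-quasi-tightly closed} if
\[
([x_1^{v_1}],\ldots,[x_d^{v_d}])^*R=(x_1^{v_1},\ldots,x_d^{v_d})
\quad\text{for all } v_1,\ldots,v_d\geq 1,
\]
the closure being taken in $W_h(R)$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{Yos}.

\begin{theoremA}[{\cite[Theorem~3.14]{Yos}}; Theorem~\ref{thm:main}]\label{thm:A}
For an $F$-finite Noetherian local domain $R$ of characteristic $p>0$ and an integer $h\geq 1$, these conditions are equivalent:
\begin{enumerate}
\item $R$ is $h$-quasi-$F$-rational;
\item all systems of parameters of $R$ are $h$-quasi-tightly closed;
\item some system of parameters of $R$ is $h$-quasi-tightly closed.
\end{enumerate}
\end{theoremA}

The theorem is formal once $R$ is known to be Cohen-Macaulay, so the issue is to deduce this from (3).
The proof in \cite{Yos}, the only earlier one we know, starts from the big Cohen-Macaulayness of the absolute integral closure $R^+$ \cite{HH92,HL07} and uses test elements to pass from $W_n(R^+)$ back to $W_n(R)$.
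It then removes the parameters one by one through a series of snake lemma arguments, each removal replacing $h$ by $2h-1$.

We instead take one relation $\sum a_ix_i=0$ in $R$ and lift it to $W_h(R)$.
The obstruction to lifting each further coordinate lies in the image of a tight closure, so it vanishes by (3).
The coefficients of the lifted relation lie in a tight closure too, so (3) gives $a_i\in(x_1,\ldots,x_d)$.
Applying this to powers of the $x_i$ shows that they form a regular sequence.
Both statements about tight closure come from one computation (Lemma~\ref{lem:key}).
Apart from textbook commutative algebra, the only input is Gabber's theorem that an $F$-finite Noetherian ring is a quotient of a regular ring, which \cite{Yos} also uses.

Several ingredients have earlier sources.
Proposition~\ref{prop:cover} is the device behind Hochster and Huneke's proof of colon capturing (see \cite{HH90} and \cite[Section~10.1]{BH}).
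The statement of Lemma~\ref{lem:key} is a variant of \cite[Lemma~3.4]{Yos}, and the liftability of relations is an elementwise form of \cite[Lemma~3.10(2)]{Yos}.
The conclusion $a_i\in(x_1,\ldots,x_d)$ is independence in the sense of Lech \cite{Lech}, a notion used with Witt rings for another purpose in \cite{Kim}.
That independence of all powers forces regularity is also known (cf.~\cite[Proposition~3.25]{Meng}).
What is new is the direct proof of Lemma~\ref{lem:key} and the route through independence, which makes the descent in \cite[Lemma~3.11 and Theorem~3.13]{Yos} unnecessary.
All of these steps are proved below.

The last subsection, which is independent of Theorem~\ref{thm:A}, gives a short proof of the other theorem in the introduction of \cite{Yos}, on integral closure.

\section{Regular sequences on Witt rings}

For an $\F_p$-algebra $A$, let $W(A)$ be its ring of Witt vectors.
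The Frobenius $F$ is the ring endomorphism raising each coordinate to the $p$-th power.
The shift $V$ is additive and injective, it commutes with $F$, and $W_n(A)=W(A)/V^nW(A)$.
The Teichm\"uller lift $[a]=(a,0,\ldots)$ is multiplicative and satisfies
\[
[a](b_0,b_1,b_2,\ldots)=(ab_0,a^pb_1,a^{p^2}b_2,\ldots),
\qquad
[a]V^n\beta=V^n([a^{p^n}]\beta).
\]

We use three standard properties of a regular sequence $y_1,\ldots,y_d$ in a ring $B$ (cf.~\cite[\S16]{Mat}).
\begin{enumerate}
\item[(R1)] The sequence $y_1^{v_1},\ldots,y_d^{v_d}$ is regular for all $v_i\geq 1$.
\item[(R2)] If $\sum_i b_iy_i=0$, then $b_i=\sum_j g_{ij}y_j$ for a matrix $(g_{ij})$ that is alternating, meaning $g_{ii}=0$ and $g_{ji}=-g_{ij}$.
\item[(R3)] For $w_i\geq v_i\geq1$, multiplication by $\prod_i y_i^{w_i-v_i}$ embeds $B/(y_1^{v_1},\ldots,y_d^{v_d})$ in $B/(y_1^{w_1},\ldots,y_d^{w_d})$.
\end{enumerate}
The next lemma is well known.

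\begin{lemma}\label{lem:regular}
If $y_1,\ldots,y_d$ is a regular sequence in an $\F_p$-algebra $A$, then $[y_1],\ldots,[y_d]$ is a regular sequence in $W_n(A)$ for all $n\geq 1$.
\end{lemma}

\begin{proof}
The ring $W_n(A)$ is filtered by ideals with quotients $V^jW(A)/V^{j+1}W(A)\simeq A$ for $0\leq j<n$, and $[y_i]$ acts on the $j$-th quotient as $y_i^{p^j}$.
The sequence is regular on each quotient by (R1), and regularity passes to extensions of modules.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $x_1,\ldots,x_d$ be a system of parameters of an $F$-finite Noetherian local domain $(R,\m)$ of characteristic $p$.
There are a surjection of $\F_p$-algebras $\pi\colon T\to R$, a regular sequence $t_1,\ldots,t_d$ in $T$ with $\pi(t_i)=x_i$, and an element $u\in T$ such that $\pi(u)\neq 0$ and $u\Ker\pi=0$.
\end{proposition}

\begin{proof}
Every $F$-finite Noetherian $\F_p$-algebra is a quotient of a regular Noetherian $\F_p$-algebra \cite[Remark~13.6]{Gabber}.
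Take such a presentation of $R$, adjoin variables $t_i$ mapping to $x_i$, and localize at the preimage of $\m$.
This gives $R=S/P$, where $S$ is regular local, $t_1,\ldots,t_d$ is a regular sequence in $S$, and $P+(t_1,\ldots,t_d)$ is primary to the maximal ideal.
Put $s:=\dim S_P=\dim S-d$.

We choose $z_1,\ldots,z_s\in P$ successively so that $t_1,\ldots,t_d,z_1,\ldots,z_j$ is part of a system of parameters of $S$ and $z_1,\ldots,z_j$ are linearly independent in the $s$-dimensional vector space $PS_P/P^2S_P$.
For $j<s$, the minimal primes of $(t_1,\ldots,t_d,z_1,\ldots,z_j)$ are not maximal, so they do not contain $P$.
Neither does the ideal $S\cap((z_1,\ldots,z_j)+P^2)S_P$.
Prime avoidance, which allows one non-prime ideal, therefore provides $z_{j+1}$.

Set $T:=S/(z_1,\ldots,z_s)$.
Since $S$ is Cohen-Macaulay, $t_1,\ldots,t_d$ is regular on $T$.
Since the $z_j$ generate $PS_P$, some $u\in S\setminus P$ satisfies $uP\subseteq(z_1,\ldots,z_s)$.
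\end{proof}

\section{Tight closure on Witt rings via relations}

In this section we prove Theorem~\ref{thm:A}.

\begin{notation}\label{not}
We fix an $F$-finite Noetherian local domain $(R,\m)$ of characteristic $p$, a system of parameters $x_1,\ldots,x_d$ and an integer $h\geq1$.
For $n\geq 1$ and $\bm v\in\Z_{\geq1}^d$, define ideals of $W_n(R)$ by
\[
I_n:=([x_1],\ldots,[x_d]),\qquad I_n^{\bm v}:=([x_1^{v_1}],\ldots,[x_d^{v_d}]).
\]
The image of a Witt vector $\alpha$ in $W_n(R)$ is written $\alpha|_n$.
\end{notation}

\subsection{Lifting relations to Witt rings}

A relation among the $[x_i]$ in $W_n(R)$ holds in $W(R)$ up to an error term $V^n\beta$.
Tight closure captures both the coefficients and the error.

\begin{lemma}\label{lem:key}
With Notation~\ref{not}, let $n\geq 1$ and let $\alpha_1,\ldots,\alpha_d,\beta\in W(R)$ satisfy $\sum_i\alpha_i[x_i]=V^n\beta$.
Then
\begin{enumerate}
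\item $\alpha_i|_n\in I_n^*$ for all $i$, and
\item $\beta|_h\in(I_h^{[p^n]})^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\pi\colon T\to R$, $t_i$ and $u$ from Proposition~\ref{prop:cover}, and put $c:=\pi(u)\neq0$.
Let $e\geq 0$ and $q:=p^e$.
Applying $F^e$ to the hypothesis gives
\begin{equation}\label{eq:frob}
\sum_i F^e(\alpha_i)[x_i^q]=V^nF^e(\beta).
\end{equation}
Lift $F^e(\alpha_i)|_n$ to $\theta_i\in W_n(T)$.
By \eqref{eq:frob}, all coordinates of $\sum_i\theta_i[t_i^q]$ lie in $\Ker\pi$, so $\sum_i[u]\theta_i[t_i^q]=0$ in $W_n(T)$.
The $[t_i^q]$ form a regular sequence by (R1) and Lemma~\ref{lem:regular}, so (R2) applies to this relation.
Map the resulting alternating matrix to $W_n(R)$ and lift it to an alternating matrix $(\gamma_{ij})$ over $W(R)$.
Then
\begin{equation}\label{eq:koszul}
[c]F^e(\alpha_i)=\sum_j\gamma_{ij}[x_j^q]+V^n\delta_i
\end{equation}
for some $\delta_i\in W(R)$.
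As $c$ does not depend on $e$, this proves (1).

Now multiply \eqref{eq:koszul} by $[x_i^q]$ and sum over $i$.
The terms involving $\gamma_{ij}$ cancel, and \eqref{eq:frob} leaves
\[
V^n\bigl([c^{p^n}]F^e(\beta)\bigr)=V^n\Bigl(\sum_i[x_i^{p^nq}]\delta_i\Bigr).
\]
Since $V^n$ is injective, (2) follows.
\end{proof}

\begin{proposition}\label{prop:indep}
With Notation~\ref{not}, assume that $(I_h^{[p^n]})^*R=I_1^{[p^n]}$ for $0\leq n<h$.
If $\sum_i a_ix_i=0$ in $R$, then $a_1,\ldots,a_d\in(x_1,\ldots,x_d)$.
\end{proposition}

\begin{proof}
For $n=1,\ldots,h$ in turn, we find $\alpha_i\in W(R)$ with $\alpha_i|_1=a_i$ and $\sum_i\alpha_i[x_i]\in V^nW(R)$.
For $n=1$, take $\alpha_i=[a_i]$.
Suppose that $\sum_i\alpha_i[x_i]=V^n\beta$ with $1\leq n<h$.
By Lemma~\ref{lem:key}(2) and the assumption, $\beta|_1=\sum_i b_ix_i^{p^n}$ for some $b_i\in R$.
Hence
\[
\sum_i(\alpha_i-V^n[b_i])[x_i]=V^n\Bigl(\beta-\sum_i[b_ix_i^{p^n}]\Bigr)\in V^{n+1}W(R),
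\]
and the elements $\alpha_i-V^n[b_i]$ serve for $n+1$.
Once $n=h$, Lemma~\ref{lem:key}(1) gives $a_i\in I_h^*R=I_1$.
\end{proof}

\begin{corollary}\label{cor:CM}
With Notation~\ref{not}, if $x_1,\ldots,x_d$ is $h$-quasi-tightly closed, then $R$ is Cohen-Macaulay.
\end{corollary}

\begin{proof}
Suppose that $ax_r\in(x_1,\ldots,x_{r-1})$, and let $N\geq 1$.
Then $a$ is the coefficient of $x_r^N$ in a relation among $x_1,\ldots,x_{r-1},x_r^N,\ldots,x_d^N$.
This system of parameters is again $h$-quasi-tightly closed by definition, so Proposition~\ref{prop:indep} applies to it and gives $a\in(x_1,\ldots,x_{r-1})+\m^N$.
By Krull's intersection theorem, $a\in(x_1,\ldots,x_{r-1})$.
Thus $x_1,\ldots,x_d$ is a regular sequence.
\end{proof}

\subsection{The characterization of quasi-$F$-rationality}

What remains is the usual comparison with local cohomology, as in \cite{Yos}.
We need it only for Cohen-Macaulay rings.

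\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:main}
With Notation~\ref{not}, the ring $R$ is $h$-quasi-$F$-rational if and only if $x_1,\ldots,x_d$ is $h$-quasi-tightly closed.
\end{theorem}

The system of parameters being arbitrary, this is the same assertion as Theorem~\ref{thm:A}.

\begin{proof}
Either condition makes $R$ Cohen-Macaulay, the first by definition and the second by Corollary~\ref{cor:CM}.
So assume that it is.
We have
\[
H^d_\m(W_n(R))=\varinjlim_{\bm v}W_n(R)/I_n^{\bm v},
\]
and the canonical maps $\iota_n^{\bm v}\colon W_n(R)/I_n^{\bm v}\to H^d_\m(W_n(R))$ are injective by Lemma~\ref{lem:regular} and (R3).
For $\alpha\in W_h(R)$ and $c\in R$ they satisfy
\[
[c]F^e(\iota_h^{\bm v}(\alpha))=\iota_h^{p^e\bm v}([c]F^e(\alpha)),
\qquad
\rho(\iota_h^{\bm v}(\alpha))=\iota_1^{\bm v}(\alpha|_1).
\]
Since $I_h^{p^e\bm v}=(I_h^{\bm v})^{[p^e]}$, the first formula and injectivity show that $\iota_h^{\bm v}(\alpha)\in\wt{0^*_h}$ if and only if $\alpha\in(I_h^{\bm v})^*$.
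The second formula then gives
\[
\rho(\wt{0^*_h})=\bigcup_{\bm v}\iota_1^{\bm v}\bigl((I_h^{\bm v})^*R/I_1^{\bm v}\bigr).
\]
As each $\iota_1^{\bm v}$ is injective, this vanishes exactly when $(I_h^{\bm v})^*R=I_1^{\bm v}$ for all $\bm v$.
\end{proof}

\begin{remark}
Passing to part of a system of parameters requires no increase in $h$.
Let $x_1,\ldots,x_d$ be $h$-quasi-tightly closed and let $J:=([x_1^{v_1}],\ldots,[x_r^{v_r}])\subseteq W_h(R)$.
Then
\[
J^*R\subseteq\bigcap_{N\geq1}(x_1^{v_1},\ldots,x_r^{v_r},x_{r+1}^N,\ldots,x_d^N)=(x_1^{v_1},\ldots,x_r^{v_r}).
\]
This recovers \cite[Theorem~3.13]{Yos}, with $h$ in place of the length $2^{d-r}(h-1)+1$ produced by the proof there.
\end{remark}

\subsection{Comparison with integral closure}

The Brian\c{c}on-Skoda argument of \cite[Theorem~5.4]{HH90} can be run inside $W_n(R)$, which avoids the computation with Witt addition in \cite[Lemma~3.20]{Yos}.
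We use the tight closure of Definition~\ref{def:qtc} over a reduced ring.
Reducedness is implicit in \cite{Yos}, and the case $f_1=\cdots=f_r=0$ shows that it is necessary.

\begin{theorem}[{\cite[Theorem~3.21]{Yos}}]
Let $I=(f_1,\ldots,f_r)$ be an ideal of a reduced Noetherian ring $R$ of characteristic $p$, and put $I_n:=([f_1],\ldots,[f_r])\subseteq W_n(R)$.
Then $\overline{I^{\lambda+r-1}}\subseteq(I_n^\lambda)^*R$ for all $n,\lambda\geq1$.
\end{theorem}

\begin{proof}
Let $a\in\overline{I^{\lambda+r-1}}$ and $J:=I_n^{\lambda+r-1}$.
The kernel $K$ of $W_n(R)\to R$ satisfies $K^n=0$.
Lifting an equation of integral dependence for $a$ and taking its $n$-th power gives one for $[a]$ over $J$, of degree $k$ say.
By induction on $m$, we get $J^k[a]^m\subseteq J^m$ for all $m\geq 0$.

Since $R$ is reduced, $J^kR+\Ann(I)$ lies in no minimal prime, so it contains a non-zero divisor $c=c_1+c_2$ with $c_1\in J^kR$ and $c_2I=0$.
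Then $c_2a=0$, because $a\in\sqrt I$.
From $[c]\in J^k+([c_2])+K$ we obtain $[c^n]\in J^k+([c_2])$.
Hence, for every $q=p^e$,
\[
[c^n]F^e([a])=[c^n][a]^q\in J^q\subseteq(I_n^\lambda)^{[q]}.
\]
The last inclusion holds because $m_1+\cdots+m_r=(\lambda+r-1)q$ implies $\sum_i\lfloor m_i/q\rfloor\geq\lambda$.
Thus $[a]\in(I_n^\lambda)^*$.
\end{proof}

\end{document}
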